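# The two-phase periodic Stokes flow is well posed in the critical Zygmund class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhme and Matioc proved that the periodic two-phase Stokes flow with surface tension and gravity is well posed in $H^\gamma$, $3/2<\gamma<2$. We prove existence, uniqueness and instantaneous smoothing for every initial graph whose Zygmund seminorm is small at small scales. The viscosities and densities are arbitrary, and no bound on the slope is needed. This covers all data in the critical spaces $C^1$ and $H^{3/2}$, graphs with small corners, and some graphs of infinite length. We also prove that every non-flat equilibrium is unstable, which answers a question of Böhme and Matioc.

## 1. Introduction

Let $\mathbb S=\mathbb R/2\pi\mathbb Z$. Two fluids fill the regions $\Omega^\pm\subset\mathbb S\times\mathbb R$ above and below the graph $\Gamma$ of $f(t,\cdot)$. Let $\nu$ be the upward normal, $\kappa$ the curvature and $Dv$ the symmetric gradient. Let $\mu=\mu^\pm>0$ in $\Omega^\pm$, $\sigma>0$ and $\Theta\in\mathbb R$. The problem is

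$$
\begin{gathered}
\mu\Delta v=\nabla q,\quad \operatorname{div}v=0\ \text{ in }\Omega^\pm,\qquad (v,q)\to\pm(b_1/\mu^\pm,b_2/\mu^\pm,b_3)\ \text{ as }x_2\to\pm\infty,\\
[\![v]\!]=0,\qquad [\![2\mu Dv-qI]\!]\nu=(\Theta x_2-\sigma\kappa)\nu\ \text{ on }\Gamma,\\
f_t=\Psi(f):=(-f',1)\cdot v|_\Gamma .
\end{gathered}\tag{1}
$$

The constants $b_i(t)$ are part of the solution. The capillary scaling is $f\mapsto\lambda^{-1}f(\lambda t,\lambda x)$, so $C^1$, $H^{3/2}$ and $B^{1+1/p}_{p,q}$ are critical spaces.

### Known results

To my knowledge, the best results on (1) are those of Böhme and Matioc [1], which extend their equal-viscosity paper [2]. Fix $\gamma\in(3/2,2)$. We use the following facts from [1, Theorems 1.1, 1.2, Section 5, Lemma 6.1].

* **(B1)** For $f\in H^3$, the first two lines of (1) have a unique classical solution, and $b_2=0$. The maps $f\mapsto v(\cdot,f(\cdot))$ and $\Psi$ extend to smooth maps $H^\gamma\to H^{\gamma-1}$. The derivative $\partial\Psi(f)$ generates an analytic semigroup on $H^{\gamma-1}$.
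* **(B2)** Each $f_0\in H^\gamma$ has a unique maximal solution in $C([0,T_+);H^\gamma)\cap C^1([0,T_+);H^{\gamma-1})$ with $f(t)\in H^3$ for $t>0$. It is smooth for $t>0$, conserves the mean $\langle f\rangle$, and continues as long as its $H^\gamma$ norm is bounded.
* **(B3)** The equilibria are the smooth solutions of $\sigma\kappa=\Theta(f-\langle f\rangle)$. If $\sigma+\Theta>0$, then $0$ is exponentially stable in $H^\gamma$ under mean-zero perturbations.

It is also shown in [1] that small finger-shaped equilibria are unstable. The large ones are left as an open problem.

On the line and without gravity, Matioc and Prokert [3] treat the same subcritical range, and Badea and Duchon [4] treat small data in a Wiener-type space. Critical results are known for related models:

* the Hookean Peskin problem with equal viscosities, in $B^1_{\infty,\infty}$ [5];
* the Peskin problem with viscosity contrast, near circles in a Wiener space [6];
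* the gravity-driven Muskat problem, in $B^{1+1/p}_{p,1}$ [7].

None of these applies to (1).

### New results

For continuous $f$ put
$$[f]_\rho=\sup_{x,\ 0<h\le\rho}\frac{|f(x+h)-2f(x)+f(x-h)|}{h}.$$
The Zygmund class $\Lambda=B^1_{\infty,\infty}$ has norm $\|f\|_\infty+[f]_1$. It contains all the critical spaces listed above. The closure of $C^\infty$ in $\Lambda$ is $\Lambda_0=\{f:\lim_{\rho\to0}[f]_\rho=0\}$.

A *solution* is a function $f$, continuous on $[0,T)\times\mathbb S$ and smooth for $t>0$, which solves (1) for $t>0$.

**Theorem 1.** There are $\varepsilon_0,\varepsilon_1,C_0>0$, depending only on $\mu^+/\mu^-$, with the following properties. Call a solution *admissible* if $\liminf_{t\to0}[f(t)]_{\rho'}<\varepsilon_1$ for some $\rho'>0$. Let $f_0\in C(\mathbb S)$ satisfy
$$[f_0]_\rho\le\varepsilon\qquad\text{for some }\rho\in(0,1],\ \varepsilon\in(0,\varepsilon_0].$$

**(a)** There is a unique maximal admissible solution with $f(0)=f_0$. Its lifespan $T_+$ exceeds a time $T>0$ that depends only on $\varepsilon,\rho,\mu^\pm,\sigma,\Theta$. With $s$ denoting arclength,
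$$[f(t)]_\rho+\frac{\sigma t}{\mu^++\mu^-}\|\partial_sf'(t)\|_\infty\le C_0\varepsilon\qquad(0<t\le T).$$

**(b)** If $f_{0,n}\to f_0$ uniformly and $[f_{0,n}]_\rho\le\varepsilon$, then the solutions converge in $C([0,T]\times\mathbb S)$, and in $C([t_0,T];C^3)$ for each $t_0>0$.

**(c)** Let $X=C^1$ or $X=\Lambda_0$. For every $f_0\in X$, the solution lies in $C([0,T_+);X)$ and is the only solution in that class. If $f_{0,n}\to f_0$ in $X$, the solutions converge in $C([0,T'];X)$ for each $T'<T_+$.

**(d)** If $T_+<\infty$, then $\liminf_{t\to T_+}[f(t)]_{\rho'}\ge\varepsilon_0$ for every $\rho'>0$.

**(e)** If $\sigma+\Theta>0$ and $[f_0]_1$ is small enough, depending on the physical constants, then $T_+=\infty$ and $f(t)\to\langle f_0\rangle$ exponentially in $H^\gamma$.

The hypothesis holds for all data, of any size, in $C^1$, in $H^{3/2}$, and in $B^{1+1/p}_{p,q}$ with $q<\infty$. It holds for piecewise $C^1$ graphs whose slope jumps are less than $\varepsilon_0$. It also holds for $\sum_k k^{-1/2}2^{-k}\cos(2^kx)\in\Lambda_0$, whose graph has infinite length. The solutions in (B2) are admissible, so they agree with ours. We do not claim that the $H^{3/2}$ norm stays bounded as $t\to0$.

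**Theorem 2.** Let $f$ be a non-constant equilibrium of minimal period $2\pi/n$. On mean-zero functions, $\partial\Psi(f)$ has real spectrum, a simple eigenvalue $0$, and exactly $2n-1$ positive eigenvalues counted with multiplicity. In particular, $f$ is nonlinearly unstable in $H^\gamma$.

The proof of Theorem 1 does not estimate layer potentials. We bound velocity differences by a Campanato iteration. We then linearize, by compactness, in a frame moving with a fluid particle. A weight in the estimates keeps steep parts of the interface from overturning. The compactness arguments follow the pattern of Avellaneda–Lin [8] and Simon [9]. Starting a geometric flow from a set that is merely flat at all small scales is in the spirit of Hershkovits [10].

## 2. Geometry

After rescaling $t,v,q$ and translating vertically, we assume
$$\sigma=1,\qquad \mu^++\mu^-=\tfrac12,\qquad\langle f\rangle=0.$$
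We lift periodic objects to $\mathbb R^2$. On $\Gamma$, let $\tau$ be the unit tangent, $m=f'$ and $w=(1+m^2)^{-1}$. Put $\ell(a)=1+\log(1+a)$. We often use
$$1+a^2\le(1+b^2)(1+|a-b|)^2.\tag{2}$$

Fix $\rho\in(0,1]$ and $\delta>0$. A smooth $f$ is **$t$-regular** if $[f]_\rho\le\delta$ and
$$N_t(f):=\sum_{j=1}^3t^j\|\partial_s^jm\|_\infty+t^{7/2}[\partial_s^3m]_{C^{1/2}}\le\delta ,$$
where the Hölder seminorm is taken in arclength. A solution is **regular on $(0,t_*]$** if $f(t)$ is $t$-regular for all $t\in(0,t_*]$.

**Conventions.** Constants $C$ depend only on $\mu^+/\mu^-$. Constants $C_R$ may also depend on $R$, and constants $K$ on $\rho$ and $\Theta$. We assume that $\delta$ is small in terms of $\mu^+/\mu^-$, and also in terms of $R$ in statements that involve $R$.

In Sections 2–6, all times are at most $T_0=T_0(\delta,\rho,\Theta)$. This number is fixed by finitely many conditions of the form $Kt^a\ell(1/t)^b\le\delta^2$ with $a>0$. One of them is $t\le\delta^2\rho$. The others are signalled by the words "as $t\le T_0$".

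Write $m_J$ for the slope of the chord over an interval $J$, and $m_{pp'}$ for the slope of the chord from $p$ to $p'$. If $f$ is continuous, $I\subset J$ and $|J|\le8\rho$, then
$$\sup_J|f-\text{chord}_J|\le C[f]_\rho|J|,\qquad |m_I-m_J|\le C[f]_\rho\,\ell(|J|/|I|).\tag{3}$$
For the first bound, note that $[f]_{2\rho}\le2[f]_\rho$. Take the second difference centred at a maximum point of $|f-\text{chord}_J|$ that reaches the nearer endpoint of $J$. The second bound follows from the first when $|J|\le2|I|$, and in general by iteration. The same argument on a full period gives $\|f\|_\infty\le K[f]_\rho$.

**Lemma 1.** Let $f$ be $t$-regular and $p,p'\in\Gamma$.

(i) If $|p_1-p_1'|\le8\rho$, then $|m(p)-m_{pp'}|\le C\delta\,\ell(|p-p'|/t)$.

(ii) For $t\le r\le\rho$, let $\Gamma_r$ be the smallest arc containing $\Gamma\cap B_r(p)$. Then $\Gamma_r\subset B_{2r}(p)$, and $|m-m(p)|\le L:=C\delta\ell(r/t)$ on $\Gamma_r$. This arc is an $L$-Lipschitz graph over some line.

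(iii) $\|m\|_\infty\le K\ell(1/t)$, and $w(p')\le Cw(p)(1+|p-p'|/t)^{1/20}$.

*Proof.* (i) On the arc of length $t$ from $p$ towards $p'$ we have $|m-m(p)|\le\delta$. So we may assume that its projection $I$ lies in the projection $J$ of the chord $pp'$. Put $d=|m(p)-m_J|$. By (2), $|J|/|I|\le2(1+d)|p-p'|/t$. Then (3) gives $d\le C\delta\ell(|p-p'|/t)+C\delta d$, and we absorb the last term.

(ii) The inclusion follows from (3). The slope bound follows by applying (i) at both ends of a chord. The tangent angles on $\Gamma_r$ therefore lie in an interval of length $2\arctan L$. Take the line in the bisecting direction.

(iii) For the first bound, use (i) with $|p_1-p_1'|=\rho$. The second follows from (i) and (2) if $|p-p'|\le\rho$. Otherwise $w(p')/w(p)\le K\ell(1/t)^2\le(\rho/t)^{1/20}$, as $t\le T_0$. ∎

We also need a trace estimate. Let $\zeta$ be a vector field on $\Gamma$, and put $Z=|\zeta|+t|\partial_s\zeta|$. For $t\le r\le\rho$ and $\varphi\in C_c^\infty(B_r(p))$,
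$$\Big|\int_\Gamma\zeta\cdot\partial_s\varphi\,ds\Big|\le C\ell(r/t)^2(r/t)^{1/2}\,\sup_{\Gamma_r}Z\ \|\nabla\varphi\|_2.\tag{4}$$
To see this, use the coordinates of Lemma 1(ii). Continue $\Gamma_r$ by rays parallel to the base line; they stay outside $B_r(p)$. A shear shows that the trace of $\varphi$ has $\dot H^{1/2}$ norm at most $C(1+L)\|\nabla\varphi\|_2$. Extend $\zeta$ linearly to zero over intervals of length $r$. Then
$$\|\zeta\|_{\dot H^{1/2}}^2\le\|\zeta\|_2\|\zeta'\|_2\le C(1+L)(r/t)\sup Z^2,$$
and (4) follows by duality.

Let $\Sigma=\mathbb S\times(-K,K)$ be any strip that contains the $3$-neighbourhood of $\Gamma$. The same argument with Lemma 1(iii) gives, for periodic fields and integration over one period,
$$\Big|\int_\Gamma\zeta\cdot\partial_s\varphi\,ds\Big|\le Kt^{-2/3}\sup_\Gamma Z\ \|\varphi\|_{H^1(\Sigma)}.\tag{5}$$

## 3. Estimates for the velocity

Put $\mathbb T(u,\varpi)=2\mu Du-\varpi I$ and $\Pi=q-\Theta x_2\mathbf 1_{\Omega^-}$. For compactly supported $\varphi$, (1) gives
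$$\int\mathbb T(v,\Pi):\nabla\varphi=-\int_\Gamma\tau\cdot\partial_s\varphi\,ds-\Theta\int_{\Omega^-}\varphi_2 .\tag{6}$$
A set used as a subscript denotes the mean over that set. The norm of $H^{-1}(B)$ is dual to $\|\nabla\varphi\|_2$. We use Nečas' inequality $\|\varpi-\varpi_B\|_{L^2(B)}\le C\|\nabla\varpi\|_{H^{-1}(B)}$ on discs, and its analogue on $\Sigma$.

### Charts

A *chart* consists of a point $p\in\Gamma$, a length $\lambda$ and a rotation $\mathcal R$. Near $0$, write $\mathcal R(\Gamma-p)/\lambda$ as the graph of $g(\xi)$, and set
$$\Xi(y)=p+\lambda\mathcal R^{-1}(y_1,y_2+g(y_1)),\qquad U=\mathcal R(v\circ\Xi-v(p)),\qquad P=\lambda\Pi\circ\Xi-\text{const}.$$
The constant is chosen so that the upper limit $P(0^+)$ vanishes. Let $\mu_0=\mu^\pm$ for $\pm y_2>0$, let $\mathbf 1_-=\mathbf 1_{\{y_2<0\}}$, and define
$$\tau_g=\frac{(1,g')}{\sqrt{1+g'^2}},\quad A_g=\begin{pmatrix}1&0\\-g'&1\end{pmatrix},\quad S_g(U,P)=\big(\mu_0(\nabla UA_g+(\nabla UA_g)^T)-PI\big)A_g^T.$$
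Then the stationary equations become
$$\operatorname{div}\big(S_g(U,P)-\mathbf 1_-(\tau_g'+\Theta\lambda^2y_2\mathcal Re_2)\otimes e_2\big)=0,\qquad\operatorname{tr}(\nabla UA_g)=0.\tag{7}$$

For functions of one variable, $\|\cdot\|_{j;R}$ denotes the $C^{j,1/2}(-R,R)$ norm. For functions of $y$, it denotes the sum of the $C^{j,1/2}$ norms on the two half-discs $B_R\cap\{\pm y_2>0\}$.

We use the standard local Schauder estimate for the Stokes transmission problem. Let $j\in\{3,4\}$ and $\|g\|_{j;2R}\le1$. Suppose that $(u,\varpi)\in H^1\times L^2$ solves $\operatorname{div}(S_g(u,\varpi)-F)=0$ and $\operatorname{tr}(\nabla uA_g)=G$ in $B_{2R}$. Then
$$\|\nabla u\|_{j-2;R}+\|\varpi-\varpi(0^+)\|_{j-2;R}\le C_R\big(\|\nabla u\|_{L^2(B_{2R})}+\|F\|_{j-2;2R}+\|G\|_{j-2;2R}\big).\tag{8}$$
This is the boundary estimate of Agmon–Douglis–Nirenberg [11] after one phase is reflected. The complementing condition holds because a decaying Fourier mode of the flat homogeneous problem has zero dissipation and hence vanishes.

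### Large scales

**Lemma 2.** Let $f$ be $t$-regular. Let $(u,\varpi)\in H^1_{\rm loc}\times L^2_{\rm loc}$ be periodic, with $u$ bounded and $u_2\to0$ as $|x_2|\to\infty$. Suppose $-\operatorname{div}\mathbb T(u,\varpi)=F$ and $\operatorname{div}u=G$.

(i) If $F$ and $G$ have compact support in $\Sigma$, then
$$\|\nabla u\|_{L^2(\mathbb S\times\mathbb R)}+\|\varpi-\varpi_\Sigma\|_{L^2(\Sigma)}\le K\big(\|F\|_{H^1(\Sigma)^*}+\|G\|_2\big).$$

(ii) Let $p\in\Gamma$. Suppose $\|\nabla u\|_{L^2(\mathbb S\times\mathbb R)}\le a(\rho/t)^{3/4}$ and
$$\|F\|_{H^{-1}(B_r(p))}+\|G\|_{L^2(B_r(p))}\le a(r/t)^{3/4}\qquad(t\le r\le\rho).$$
Then $\|\nabla u\|_{L^2(B_r(p))}\le Ca(r/t)^{3/4}$ for all $r\ge t$.

(iii) Suppose that at every $p\in\Gamma$ the hypotheses of (ii) hold with $a=a(p)$, and that $t|\nabla u|\le a(p)$ on $B_t(p)$. Then, for $r\ge t$ and $p,p'\in\Gamma$,
$$|u(p)-u_{B_r(p)}|\le Ca(p)(r/t)^{3/4},\qquad|u(p)-u(p')|\le C(a(p)+a(p'))(1+|p-p'|/t)^{3/4}.$$

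*Proof.* (i) Outside $\Sigma$, Fourier expansion shows that $(u,\varpi)$ tends exponentially to constants and that $u_2$ has zero horizontal mean. Hence $\|u-ce_1\|_{H^1(\Sigma)}\le K\|\nabla u\|_2$ for some $c$. Test the equation with $u-ce_1$. The claim follows from Korn's identity $2\|Du\|_2^2=\|\nabla u\|_2^2+\|G\|_2^2$ and Nečas' inequality.

(ii) We claim that there are $r_0,\eta>0$ such that, if $|\{\mu\ne\mu_0\}\cap B_1|\le\eta$, every solution in $B_1$ satisfies
$$\|\nabla u\|_{L^2(B_{r_0})}\le\tfrac12r_0^{3/4}\|\nabla u\|_{L^2(B_1)}+\eta^{-1}\big(\|F\|_{H^{-1}(B_1)}+\|G\|_{L^2(B_1)}\big).$$
By (8), solutions of the flat homogeneous problem satisfy $\|\nabla u\|_{L^2(B_{r_0})}\le Cr_0\|\nabla u\|_{L^2(B_1)}$. Fix $r_0<1/2$ with $Cr_0<\frac12r_0^{3/4}$.

Suppose the claim fails for every $\eta=1/n$. We obtain solutions with $\|\nabla u_n\|_{L^2(B_1)}=1$, with $F_n,G_n\to0$, and with $\mu_n\to\mu_0$ in measure. After subtracting constants, a subsequence of $(u_n,\varpi_n)$ converges weakly in $H^1\times L^2$ to a flat homogeneous solution $(u,\varpi)$. Testing with $\chi^2(u_n-u)$, for a cutoff $\chi$, gives $\chi D(u_n-u)\to0$ in $L^2$. By Korn's identity, $\nabla u_n\to\nabla u$ in $L^2(B_{r_0})$. This contradicts the choice of $r_0$.

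By (3), on each $B_r(p)$ with $r\le\rho$, the viscosity agrees with a rotated flat one outside a set of area $C\delta r^2$. So the claim applies at all these scales, and iteration proves (ii) for $t\le r\le\rho$. For $r\ge\rho$, use $\|\nabla u\|_{L^2(B_r)}\le C(1+r)^{1/2}\|\nabla u\|_{L^2(\mathbb S\times\mathbb R)}$.

(iii) Sum the Poincaré bounds $|u_{B_r}-u_{B_{2r}}|\le C\|\nabla u\|_{L^2(B_{2r})}$ over dyadic radii. Then compare the means about $p$ and $p'$ at radius $t+|p-p'|$. ∎

**Lemma 3.** Let $f$ be $t$-regular, $p,p'\in\Gamma$ and $r\ge t$. Then
$$\|\nabla v\|_{L^2(\mathbb S\times\mathbb R)}+\|\Pi-\Pi_\Sigma\|_{L^2(\Sigma)}\le Kt^{-2/3},\qquad|v(p)|\le Kt^{-3/4},\tag{9}$$
$$\|\nabla v\|_{L^2(B_r(p))}\le C\delta w(p)(r/t)^{3/4},\tag{10}$$
$$t\|\nabla v\|_{L^\infty(B_t(p))}\le C\delta w(p),\qquad|v(p)-v(p')|\le C\delta w(p)(1+|p-p'|/t)^{4/5}.\tag{11}$$
For $r\le2\rho$, the bound (10) also holds for $\Pi-\Pi_{B_r(p)}$.

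Consider a chart at $p$ with $t\le\lambda\le Rt$, and suppose that $\alpha:=\delta w(p)+|\mathcal R\tau(p)-e_1|$ is small in terms of $R$. Then
$$\|g\|_{4;R}+\|U\|_{3;R}+\|P\|_{2;R}\le C_R\alpha.\tag{12}$$

*Proof.* Adding $\Theta\min(x_2,0)$ to $\Pi$ makes the gravity term in (6) compactly supported in $\Sigma$. Then (5) and Lemma 2(i) give the first part of (9). By Lemma 1(iii), and as $t\le T_0$,
$$Kt^{-2/3}\le\delta(\rho/t)^{3/4}\min w,\qquad|\Theta|t^{3/4}\le\delta^2\min w.\tag{13}$$

In (6) we may replace $\tau$ by $\zeta=\tau-\tau(p)$. By Lemma 1(ii) and (2), $Z\le C\delta w(p)\ell(r/t)^3$ on $\Gamma_r$. So by (4), for $t\le r\le\rho$, the right side of (6) has $H^{-1}(B_r(p))$ norm at most
$$C\delta w(p)\ell(r/t)^5(r/t)^{1/2}+C|\Theta|r^2\le C\delta w(p)(r/t)^{3/4}.$$
Lemma 2(ii) gives (10). The pressure bound follows from Nečas' inequality for $r\le\rho$, and from (9) and (13) for $\rho\le r\le2\rho$.

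If $\mathcal R\tau(p)=e_1$, the slopes in the two frames are related by
$$g'=\frac{w(p)(m-m(p))}{1+w(p)m(p)(m-m(p))},\qquad m-m(p)=\frac{g'/w(p)}{1-m(p)g'}.\tag{14}$$
Hence $\|g\|_{4;2R}\le C_R\delta w(p)$. By Lemma 1(ii), no other part of $\Gamma$ enters the chart. A further small rotation changes the bound to $C_R\alpha$. Now (7), (8), (10) and (13) give (12), and with it the first part of (11).

The second part of (11) follows from Lemma 2(iii) and Lemma 1(iii), since $\frac34+\frac1{20}=\frac45$.

Finally, $v_2$ has zero horizontal mean. The horizontal mean of $v_1$ equals $\pm b_1/\mu^\pm$ above and below the interface, so it vanishes at some height in $\Sigma$. Thus $\|v\|_{L^2(\Sigma)}\le K\|\nabla v\|_2$. Lemma 2(iii) with $r=1$ now gives the bound on $v(p)$. ∎

### Trajectories

Let $f$ be regular on $(0,t_*]$. A *trajectory* is a solution $p(t)\in\Gamma(t)$ of $\dot p=v(t,p)$. By (B1) and (11), trajectories exist and are unique for $t>0$. By (9), they extend continuously to $t=0$, with $|p(t)-p(0)|\le Kt^{1/4}$.

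Fix trajectories $p,p'$, put $w_*=w(p(t_*))$, and write $t=\theta t_*$. Along a trajectory, $\dot m=w^{-1}\nu\cdot\partial_sv$. So (11) and (2) give
$$|m(p(\theta t_*))-m(p(t_*))|\le C\delta\log(1/\theta),\qquad w(p(\theta t_*))\le Cw_*\theta^{-1/10}.\tag{15}$$
With $Y(\theta)=1+|p-p'|(\theta t_*)/t_*$, it follows from (11) that
$$|v(p)-v(p')|(\theta t_*)\le C\delta w_*\theta^{-9/10}Y(\theta)^{4/5}.\tag{16}$$
The singularity in $\theta$ is integrable. Gronwall's inequality yields
$$Y(\theta)\le2Y(1),\qquad|(p-p')(t_*)-(p-p')(0)|\le C\delta w_*t_*Y(1)^{4/5}.\tag{17}$$

**Lemma 4.** Let $f$ be regular on $(0,t]$.

(i) Suppose a chord of $\Gamma(t)$ has length $r\ge t$ and horizontal length at most $\rho$. When its endpoints are followed back to time $0$, its slope changes by at most $C\delta(t/r)^{1/10}$. Its horizontal length changes by a factor $1+O(\delta)$.

(ii) Suppose two adjacent chords of $\Gamma(t)$ have lengths at least $r\ge t$. Suppose their horizontal lengths are at most $\rho$ and have ratio in $[\frac12,2]$. Then their slopes differ by at most $C[f(0)]_\rho+C\delta(t/r)^{1/10}$.

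*Proof.* Write the chord as $h(1,a)$, with an endpoint $p$. By Lemma 1(i), $w(p)\le C\ell(r/t)^2/(1+a^2)$. By (17), the chord changes by a vector $d$ with $|d|\le\eta h/\sqrt{1+a^2}$, where $\eta=C\delta(t/r)^{1/10}$. Its slope therefore changes by $|d_2-ad_1|/|h+d_1|\le2\eta$. This proves (i). Part (ii) follows from (i) and from (3) at time $0$. ∎

## 4. A rigidity lemma

The next lemma yields both the a priori estimate and uniqueness. Write $|D|=(-\partial_\xi^2)^{1/2}$ on $\mathbb R$.

**Lemma 5.** Let $j\in\{3,4\}$. Suppose that for each $R\ge1$ and all large $n$, functions $h_n(\theta,\xi)$ and $(u_n,\varpi_n)(\theta,y)$ are defined for $1/R\le\theta\le1$ and $|\xi|,|y|<R$. Suppose that $h_n\in C^1$, that $u_n(\theta)$ is continuous, that $h_n(\theta,0)=0$ and $u_n(\theta,0)=0$, and that
$$\operatorname{div}\big(S_0(u_n,\varpi_n)-\mathbf 1_-h_n''\,e_2\otimes e_2-F_n\big)=0,\quad\operatorname{div}u_n=G_n,\quad\partial_\theta h_n=u_{n,2}|_{y_2=0}+H_n.$$
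Assume the following, with (R1) and (R2) uniform in $\theta\in[1/R,1]$.

* **(R1)** $\|h_n\|_{j;R}+\|u_n\|_{j-1;R}+\|\varpi_n\|_{j-2;R}\le C_R$, and $\|F_n\|_{j-2;R}+\|G_n\|_{j-2;R}+\|H_n\|_{j-1;R}\to0$.
* **(R2)** For $1\le r\le R$ and large $n$, with $C$ independent of $R$,
$$\|\nabla u_n\|_{L^2(B_r)}+\sup_{|\xi|<r}|u_n(\theta,\xi,0)|\le C\theta^{-9/10}r^{4/5}.$$
* **(R3)** For all $\xi,\eta$,
$$\lim_{\theta\to0}\limsup_n|h_n(\theta,\xi+\eta)-2h_n(\theta,\xi)+h_n(\theta,\xi-\eta)|=0.$$

Then there is $c\in\mathbb R$ such that, along a subsequence, $h_n\to c\xi$ and $u_n\to0$ locally uniformly. Moreover $\|h_n(1)-c\xi\|_{j;R}\to0$ for every $R$.

*Proof.* **The limit.** By (R1), $h_n$ is locally uniformly Lipschitz in $\theta$. So along a subsequence $h_n\to h$ locally uniformly, together with $j$ derivatives in $\xi$.

If $\theta_n\to\theta>0$, every limit point of $u_n(\theta_n)$ solves the flat stationary problem with force $h''(\theta)e_2$ on $\{y_2=0\}$. It also vanishes at $0$ and obeys (R2). There is only one such field. Indeed, by the rescaled estimate (8), the difference of two has gradient $O(r^{-1/5})$ on $B_r$ for all large $r$.

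Call this field $u(\theta)$. Then $u_n(\theta_n)\to u(\theta)$ in $W^{1,\infty}_{\rm loc}$, and $\partial_\theta h=u_2(\theta,\cdot,0)$ in integrated form. By (R2), $h$ extends continuously to $\theta=0$. By (R3), $h(0,\xi)=c\xi$ for some $c$. Subtract $c\xi$ from $h$ and $h_n$; this does not change the equations. Then $h(0)=0$ and $|h|\le C(1+|\xi|)^{4/5}$.

**The limit vanishes.** Define a field $\mathcal E\phi$ and a pressure through their Fourier transforms in $y_1$:
$$\widehat{\mathcal E\phi}=\big(-iky_2,\ 1+|ky_2|\big)e^{-|ky_2|}\hat\phi(k),\qquad\hat\varpi=2\mu_0\operatorname{sgn}(y_2)|k|e^{-|ky_2|}\hat\phi(k).$$
They solve the Stokes equations in both half-planes. On $y_2=0$ the velocity is $\phi e_2$, the shear stress vanishes, and the normal stress jumps by $-2(\mu^++\mu^-)|D|\phi=-|D|\phi$. So $\mathcal E\phi$ is the flat flow with force $(|D|\phi)e_2$. Also $\|\nabla\mathcal E\phi\|_2\le C\|\phi\|_{\dot H^{1/2}}$.

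Let $\hat\phi\in C_c^\infty(\mathbb R\setminus\{0\})$. Then $\mathcal E\phi$, its stream function and its pressure decay rapidly. Test the equations for $u$ and $\mathcal E\phi$ against each other, cutting off the stream function of $\mathcal E\phi$ so that it stays divergence free. This gives
$$\int u_2(\theta,\xi,0)\,|D|\phi\,d\xi=\int h\phi''\,d\xi=-\int h\,|D|^2\phi\,d\xi.$$
Since $|D|$ is a bijection on this class of test functions, $\int h(\theta)\,e^{-(\theta_1-\theta)|D|}\phi\,d\xi$ is constant for $\theta\in[0,\theta_1]$. It vanishes at $\theta=0$. So the Fourier transform of $h(\theta_1)$ is supported at $0$, and $h(\theta_1)$ is a polynomial. It grows sublinearly and vanishes at $0$. Hence $h=0$, and then $u=0$.

**Convergence in the top norm.** Fix $R$. Choose $\chi\in C_c^\infty(-2R,2R)$ equal to $1$ on $[-R,R]$, and $\tilde\chi\in C_c^\infty$ equal to $1$ on $[-4R,4R]$. The following limits are uniform in $\theta\in[\frac12,1]$.

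We have $\tilde\chi h_n\to0$ in $H^j$. In $B_{4R}$, the field $u_n+\mathcal E|D|(\tilde\chi h_n)$ solves the flat problem with data $F_n,G_n$ only. Its gradient tends to zero in $L^2(B_{4R})$, and its value at $0$ tends to zero. By (8), its $\|\cdot\|_{j-1;2R}$ norm tends to zero.

The commutator $[|D|,\chi]$ is bounded on $H^j$, because $\big||k|-|k'|\big|\le|k-k'|$. Also $H^j(\mathbb R)\subset C^{j-1,1/2}(\mathbb R)$. Therefore
$$(\partial_\theta+|D|)(\chi h_n)=\chi\big(u_{n,2}|_{y_2=0}+|D|(\tilde\chi h_n)+H_n\big)+[|D|,\chi](\tilde\chi h_n)\to0\quad\text{in }C^{j-1,1/2}(\mathbb R).$$
On frequencies of size $2^i$, the operator $e^{-\theta|D|}$ has $L^\infty$ norm at most $Ce^{-\theta2^i/C}$. So Duhamel's formula on $[\frac12,1]$ gains one derivative, and $\chi h_n(1)\to0$ in $C^{j,1/2}$. ∎

## 5. The a priori estimate

**Proposition 6.** There are $\delta_*,c_*\in(0,1)$, depending only on $\mu^+/\mu^-$, with the following property. Let $\delta\le\delta_*$ and $t_1\le T_0$. If a solution is smooth on $[0,t_1]\times\mathbb S$ and $[f(0)]_\rho\le c_*\delta$, then it is regular on $(0,t_1]$.

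*Proof.* **Step 1.** We show that for each $\eta_0>0$ there is $c>0$ such that
$$\delta\le c,\quad[f(0)]_\rho\le c\delta,\quad f\text{ regular on }(0,t_*]\quad\Longrightarrow\quad N_{t_*}(f(t_*))\le\eta_0\delta.\tag{18}$$
Consider any sequence of regular solutions with $\delta\to0$ and $[f(0)]_\rho/\delta\to0$. The parameters $\rho,\Theta,t_*$ may vary along the sequence; we suppress their index. For each solution choose any trajectory $p$, and put $a=\delta w_*$.

At time $\theta t_*$, use the chart centred at $p(\theta t_*)$, with $\lambda=t_*$ and the fixed rotation satisfying $\mathcal R\tau(p(t_*))=e_1$. In this moving chart,
$$\partial_\theta g=(U_2-g'U_1)|_{y_2=0}.\tag{19}$$
We apply Lemma 5 with $j=4$ to $(h_n,u_n,\varpi_n)=(g,U,P)/a$.

By (15) and (2), $\alpha\le C_Ra$ for $\theta\ge1/R$. So (12) gives the bounds in (R1). The errors are
$$aF_n=(S_0-S_g)(U,P)+\mathbf 1_-\big(\tau_g'-g''e_2+\Theta t_*^2y_2\mathcal Re_2\big)\otimes e_2,$$
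$$aG_n=g'\partial_2U_1,\qquad aH_n=-g'U_1|_{y_2=0}.$$
All terms are at least quadratic, except for gravity, and $|\Theta|t_*^2\le\delta a$ by (13). So the errors have norms at most $C_R\delta$, and (R1) holds. Condition (R2) follows from (10), (15) and (16).

For (R3), fix $\xi$, $\eta>0$ and $\theta<\eta$. Consider the chords over $[\xi-\eta,\xi]$ and $[\xi,\xi+\eta]$ in the chart. In the original coordinates their lengths are at least $\eta t_*$, and their slopes are $m(p(t_*))+o(1)$. By (2), the ratio of their horizontal lengths tends to $1$. So Lemma 4(ii) applies at time $\theta t_*$. By (14), passing to the chart multiplies the difference of their slopes by at most $Cw_*$. Hence
$$\limsup_n|h_n(\theta,\xi+\eta)-2h_n(\theta,\xi)+h_n(\theta,\xi-\eta)|\le C\eta(\theta/\eta)^{1/10},$$
which gives (R3).

Since $h_n'(1,0)=0$, the linear function in Lemma 5 is zero. Thus $\|g(1)\|_{4;2}=o(\delta w_*)$ along a subsequence. The sequence and the trajectories were arbitrary. The second formula in (14) therefore gives $N_{t_*}(f(t_*))=o(\delta)$, which proves (18).

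**Step 2.** The quantities $[f(t)]_\rho$ and $N_t(f(t))$ are continuous in $t$, and both are less than $\delta$ near $t=0$. So it suffices to show that regularity on $(0,t_*]$ forces both to be at most $\delta/2$ at $t_*$.

Take two adjacent chords of $\Gamma(t_*)$ with the same horizontal length $h\le\rho$. Their slopes differ by at most $\delta$, so their lengths agree up to a factor $2$. If both lengths are at least $Rt_*$, we use Lemma 4(ii). Otherwise, by Lemma 1(ii), the two arcs have length at most $C_Rt_*$, so the slopes differ by at most $C_RN_{t_*}$. With (18),
$$[f(t_*)]_\rho\le\big(Cc_*+CR^{-1/10}+C_R\eta_0\big)\delta.$$
Choose $R$ large, then $\eta_0\le\frac12$ small, and then $c_*$ and $\delta_*$ small. ∎

## 6. Uniqueness

**Proposition 7.** After decreasing $\delta_*$, the following holds for $\delta\le\delta_*$. If two solutions $f,\tilde f$ are regular on $(0,t_1]$ and $f(0)=\tilde f(0)$, then they agree on $[0,t_1]$.

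*Proof.* A *pair* $\mathbf p=(p,\tilde p)$ consists of a trajectory of each solution, with $p(0)=\tilde p(0)$. For either solution, the map $p(t)\mapsto p(0)$ is continuous, weakly preserves order, and commutes with the period. It is therefore onto $\Gamma(0)$, so every trajectory belongs to a pair.

Put $d_{\mathbf p}=\tilde p-p$. At time $t$, let $z,\tilde z$ be arclength parametrizations, and write $p=z(s_{\mathbf p})$ and $\tilde p=\tilde z(\tilde s_{\mathbf p})$. Let $Q$ be the supremum, over $t\le t_1$ and all pairs, of the two quantities
$$\frac{|d_{\mathbf p}-d_{\mathbf p'}|}{t+|p-p'|}\qquad\text{and}\qquad\big\|\tilde\tau(\tilde s_{\mathbf p}+t\,\cdot)-\tau(s_{\mathbf p}+t\,\cdot)\big\|_{2;2}.\tag{20}$$

We first check that $Q\le C\delta$. For the first quantity, apply (17) to both solutions. For the second, it suffices by regularity to compare $\tilde\tau(\tilde p)$ with $\tau(p)$. Take $p'$ at distance $t$ to the right of $p$. By (17), $p'(0)\ne p(0)$, so $\tilde p'$ lies to the right of $\tilde p$. The two chords differ by at most $C\delta t$. The direction of each is within $C\delta$ of the corresponding tangent, which gives the bound.

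We will show that $Q=0$. Then $d_{\mathbf p}(t)=d(t)$ is independent of the pair, and $\tilde\Gamma(t)=\Gamma(t)+d(t)$. Translation invariance and uniqueness in (B1) give $\dot d=0$, so $d=0$.

**Step 1: a map between the interfaces.** Fix $t$ and put $\beta_{\mathbf p}=\tilde s_{\mathbf p}-s_{\mathbf p}$. If $|s_{\mathbf p'}-s_{\mathbf p}|\le2t$, the two bounds (20) give $|\tilde z(s_{\mathbf p'}+\beta_{\mathbf p})-\tilde p'|\le CQt$. By Lemma 1(ii),
$$|\beta_{\mathbf p'}-\beta_{\mathbf p}|\le CQt.\tag{21}$$

Choose a periodic family of pairs whose values $s_{\mathbf p}$ have consecutive gaps in $[t,2t]$. Let $\beta(s)$ interpolate their values $\beta_{\mathbf p}$ linearly, and define $\Phi(z(s))=\tilde z(s+\beta(s))$. Put $\zeta=\tilde\tau\circ\Phi-\tau$. By (20) and (21),
$$|\beta'|+|\zeta|+t|\partial_s\zeta|\le CQ,\qquad|\Phi(p)-\tilde p|\le CQt\quad\text{for every pair}.\tag{22}$$

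The periodic map $\Phi-\mathrm{id}$ is $CQ$-Lipschitz on $\Gamma$ for the Euclidean distance. At distances below $t$, this follows from (22) and Lemma 1(ii). At larger distances, it follows from (22) and the first quantity in (20).

On $\{|x_2|\ge K\}$, set $\Phi-\mathrm{id}$ equal to one of its values on $\Gamma$. For $K$ large this keeps the Lipschitz bound $CQ$. Now extend by McShane's formula. We obtain a bi-Lipschitz map of the plane that commutes with the period, with
$$|\nabla\Phi-I|\le CQ,\qquad\Phi(\Omega^\pm)=\tilde\Omega^\pm.$$

Next take charts at $p$ and $\tilde p$ with the same $\lambda\in[t,Rt]$ and the same $\mathcal R$, where $|\mathcal R\tau(p)-e_1|\le C_R\delta$. We claim that
$$\|\tilde g-g\|_{3;R}\le C_RQ.\tag{23}$$
The rescaled tangents are bounded in $C^{3,1/2}$, which is one derivative more than (20) uses. A shift of size $O(Q)$ therefore changes them by $O(Q)$ in $C^{2,1/2}$. So (21) extends the second bound in (20) to any fixed interval, with a constant depending on that interval. The changes of variable from arclength to $\xi$ for the two curves then differ by at most $C_RQ$ in $C^{3,1/2}$. Using the spare derivative again, we get (23).

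**Step 2: the difference of the velocities.** Put $u=\tilde v\circ\Phi-v$, $\varpi=\tilde\Pi\circ\Phi-\Pi$ and $J=\det\nabla\Phi$. Test (6) for $\tilde v$ with $\varphi\circ\Phi^{-1}$, and subtract (6) for $v$. This gives $\operatorname{div}u=G$ and
$$\int\mathbb T(u,\varpi):\nabla\varphi=\int M:\nabla\varphi-\int_\Gamma\zeta\cdot\partial_s\varphi\,ds-\Theta\int_{\Omega^-}(J-1)\varphi_2,$$
where
$$|M|+|G|\le CQ\,\big(|\nabla\tilde v|+|\tilde\Pi-c|\big)\circ\Phi.$$
The constant $c$ can be chosen freely, since (6) is unchanged by adding a constant to the pressure. All the data are supported in a strip $\Sigma$.

By (5), (9), (22) and Lemma 2(i),
$$\|\nabla u\|_{L^2(\mathbb S\times\mathbb R)}\le KQt^{-2/3}\le Q(\rho/t)^{3/4},$$
as $t\le T_0$. On $B_r(p)$ with $t\le r\le\rho$, use (4), (13), (22), and Lemma 3 for $(\tilde v,\tilde\Pi)$ on $B_{2r}(\Phi(p))$. These verify the hypotheses of Lemma 2(ii) with $a=CQ$. Hence
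$$\|\nabla u\|_{L^2(B_r(p))}\le CQ(r/t)^{3/4}\qquad(r\ge t).\tag{24}$$

In the charts of Step 1, the map $W=\tilde\Xi^{-1}\circ\Phi\circ\Xi$ preserves each half-plane. By (22) and (23), $\|W-\mathrm{id}\|_{W^{1,\infty}(B_R)}\le C_RQ$. With (12), this gives
$$\big\|\tilde U-U-\mathcal R(u\circ\Xi-\dot d_{\mathbf p})\big\|_{W^{1,\infty}(B_R)}=\|\tilde U-\tilde U\circ W\|_{W^{1,\infty}(B_R)}\le C_R\delta Q.\tag{25}$$

Subtract the two systems (7). The gravity terms cancel. By (12) and (23), the difference solves the system in (8), with $j=3$ and data of norm at most $C_RQ$. Its gradient is bounded in $L^2$ by (24) and (25). Thus
$$\|\tilde U-U\|_{2;R}+\|\tilde P-P\|_{1;R}\le C_RQ.\tag{26}$$

By (25) and (26), $t|\nabla u|\le CQ$ on $B_t(p)$ and $|u(p)-\dot d_{\mathbf p}|\le CQ$. Lemma 2(iii) now yields
$$|u(p)-u(p')|+|\dot d_{\mathbf p}-\dot d_{\mathbf p'}|\le CQ(1+|p-p'|/t)^{3/4}.\tag{27}$$
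Integrate in time, using the first part of (17):
$$|d_{\mathbf p}-d_{\mathbf p'}|\le CQ\,t\,(1+|p-p'|/t)^{3/4}.\tag{28}$$
So there is $R_0$, depending only on $\mu^+/\mu^-$, such that the first quantity in (20) is at most $Q/4$ whenever $|p-p'|\ge R_0t$.

**Step 3: blow-up.** Suppose there are examples with $\delta\to0$ and $Q>0$. For each one, choose a time $t_*$ and pairs $\mathbf p,\mathbf p'$ at which one of the quantities (20) exceeds $Q/2$. By Step 2 we may assume $|p-p'|(t_*)\le R_0t_*$.

Use the moving charts centred at $p(\theta t_*)$ and $\tilde p(\theta t_*)$, with $\lambda=t_*$ and $\mathcal R\tau(p(t_*))=e_1$. By (15), Steps 1 and 2 apply to them for $\theta\ge1/R$. We apply Lemma 5 with $j=3$ to
$$(h_n,u_n,\varpi_n)=(\tilde g-g,\ \tilde U-U,\ \tilde P-P)/Q.$$

The bounds in (R1) are (23) and (26). The errors are $Q^{-1}$ times differences of the nonlinear terms in (7) and (19). These terms are at least quadratic, so by (12) the errors have norms at most $C_R\delta$. Condition (R2) follows from (24), (25) and (27), since $C_R\delta\to0$.

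Given $\theta$ and $\xi$, take a pair whose first trajectory passes through $(\xi,g(\theta,\xi))$ in the first chart. By (28), the position of its partner in the second chart differs from this by at most $CQ\theta^{1/4}(1+|\xi|)^{3/4}$. Since $|\tilde g'|\le1$,
$$|h_n(\theta,\xi)|\le C\theta^{1/4}(1+|\xi|)^{3/4}.$$
This gives (R3) and forces $c=0$.

Along a subsequence, therefore, $u_n\to0$ locally uniformly and $\|(\tilde g-g)(1)\|_{3;3}=o(Q)$. Changing back to arclength as in Step 1, we find that the second quantity in (20) is $o(Q)$.

For the first quantity, let $\xi(\theta)$ and $\tilde\xi(\theta)$ be the chart abscissae of $p'$ and $\tilde p'$. By (17) and (20), $|\xi|\le2(1+R_0)$ and $|\tilde\xi-\xi|\le CQ$. For each fixed $\theta$, (12) gives
$$Q^{-1}\mathcal R(\dot d_{\mathbf p'}-\dot d_{\mathbf p})(\theta t_*)=Q^{-1}\big(\tilde U(\theta,\tilde\xi,0)-U(\theta,\xi,0)\big)=u_n(\theta,\xi,0)+O_\theta(\delta)\to0.$$
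By (27), the left side is bounded by $C\theta^{-3/4}$. Dominated convergence gives $|d_{\mathbf p'}-d_{\mathbf p}|(t_*)=o(Qt_*)$.

So both quantities in (20) are $o(Q)$, which contradicts their choice. ∎

## 7. Proof of Theorem 1

Put $\varepsilon_1=c_*\delta_*$, $\varepsilon_0=c_*\varepsilon_1/4$ and $C_0=6/c_*$. Given $\varepsilon$ and $\rho$, put $\delta=2\varepsilon/c_*$ and $T=T_0(\delta,\rho,\Theta)$.

**Compactness.** Consider the mean-zero solutions that are regular on $(0,T]$. By (9) and Lemma 1(iii), they satisfy
$$|f|\le K,\qquad|f_t|\le K\ell(1/t)\,t^{-3/4}.\tag{29}$$
They are also bounded in $C^4(\mathbb S)$, uniformly for $t\in[t_0,T]$, for each $t_0>0$. So every sequence of them has a subsequence converging in $C([0,T]\times\mathbb S)$ and in each $C([t_0,T];C^3)$.

By (B1), the limit solves $f_t=\Psi(f)$ for $t>0$. By (B2), it is smooth for $t>0$ and extends beyond $T$. It is regular on $(0,T]$ by lower semicontinuity. Since $\delta<\varepsilon_1$, it is admissible.

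**(a)** Mollify $f_0$; this does not increase $[f_0]_\rho$. Solve by (B2), and restart each solution at a very small positive time. We obtain solutions $f_n$ that are smooth up to $t=0$, with $f_n(0)\to f_0$ uniformly and $[f_n(0)]_\rho\le2\varepsilon=c_*\delta$. By Proposition 6 and the continuation criterion in (B2), they exist and are regular on $(0,T]$. Compactness gives existence and the stated estimate.

Now let $f$ be any admissible solution. There are $\rho'\le1$ and $t_n\to0$ with $[f(t_n)]_{\rho'}\le c_*\delta_*$. Apply Proposition 6 to $f(t_n+\cdot)$ and let $n\to\infty$. This shows that $f$ is regular near $t=0$, with parameters $\delta_*,\rho'$. For two admissible solutions we may use the same $\rho'$. They agree near $t=0$ by Proposition 7, and afterwards by (B2).

**(b)** This follows from compactness and uniqueness.

**(c)** Every solution in $C([0,T_+);X)$ is admissible, which gives uniqueness. Let $f_{0,n}\to f_0$ in $X$; the constant sequence is allowed. We claim that
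$$\sup_n\|f_n(t)-f_{0,n}\|_X\to0\qquad\text{as }t\to0.\tag{30}$$
For each $\varepsilon'\le\varepsilon_0$ there is $\rho'$ with $[f_{0,n}]_{\rho'}\le\varepsilon'$ for all $n$. The solutions are then regular, with $\delta=2\varepsilon'/c_*$, on a common time interval.

For $X=\Lambda_0$, regularity controls the second differences with step at most $\rho'$, and (29) controls the others. For $X=C^1$, the slope $f_n'(t,x)$ is within $C\varepsilon'$ of the slope of a chord of length $t$ starting at $(x,f_n(t,x))$. By Lemma 4(i), it is therefore within $C\varepsilon'$ of $f_{0,n}'(x')$ for some $x'$ with $|x'-x|\le Kt^{1/4}$. The functions $f'_{0,n}$ are equicontinuous. Since $\varepsilon'$ was arbitrary, (30) follows in both cases.

Together with (b), this proves (c) on a short time interval. Since $f([t_0,T'])$ is compact in $C^1$, finitely many further applications of (b) reach any $T'<T_+$.

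**(d)** Otherwise we could apply (a) at times tending to $T_+$, with a fixed existence time.

**(e)** Normalize $\langle f_0\rangle=0$. If $[f_0]_1\to0$, then $f_0\to0$ uniformly. By (b) with $\varepsilon=\varepsilon_0$ and $\rho=1$, we get $f(T)\to0$ in $C^3$. Now apply (B3). ∎

## 8. Proof of Theorem 2

We keep the normalization of Section 2. Write $\omega=\sqrt{1+f'^2}$, and let $\hat H^a$ be the mean-zero subspace of $H^a(\mathbb S)$. The equilibrium solves $E(f):=\Theta f-(f'/\omega)'=0$. Multiplying by $f$ shows that $\Theta<0$. The linearization of $E$ and its bilinear form are
$$Lh=-(h'/\omega^3)'+\Theta h,\qquad B(h,k)=\int_{\mathbb S}\big(h'k'/\omega^3+\Theta hk\big).$$

**The index of $L$.** The first integral $1/\omega+\Theta f^2/2$ is strictly monotone along rays in the $(f,f')$-plane. So $f$ and $f'$ each have exactly two zeros per minimal period, and $2n$ zeros in all.

Number the periodic eigenvalues of $L$ as $\lambda_0<\lambda_1\le\lambda_2<\lambda_3\le\cdots$. By the oscillation theorem [12, Ch. 8, Theorem 3.1], eigenfunctions for $\lambda_{2i-1}$ and $\lambda_{2i}$ have exactly $2i$ zeros. Since $Lf'=0$, we get $0\in\{\lambda_{2n-1},\lambda_{2n}\}$.

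On each of the $2n$ nodal intervals $I$ of $f$, the equilibrium equation gives
$$B(f\mathbf 1_I,f\mathbf 1_I)=\int_If'^2(\omega^{-3}-\omega^{-1})<0.$$
These test functions live on disjoint intervals, so $\lambda_{2n-1}<0=\lambda_{2n}$. Constants are eigenfunctions with eigenvalue $\Theta<0$. Hence on $\hat H^1$ the form $B$ has index $2n-1$ and kernel $\mathbb Rf'$.

**The linearized flow.** Let $A=\partial\Psi(f)$, acting on $\hat H^{\gamma-1}$. Translation invariance gives $Af'=0$.

Let $\mathcal V$ be the space of divergence-free fields $\varphi$ on $\mathbb S\times\mathbb R$ such that $\nabla\varphi\in L^2$ and $\varphi_2$ has zero horizontal mean. By Korn's identity, $\mathcal V/\mathbb Re_1$ is a Hilbert space with inner product $\int2\mu Du:D\varphi$.

Put $\mathcal N_f\varphi=(-f',1)\cdot\varphi(\cdot,f(\cdot))$. This maps $\mathcal V$ onto $\hat H^{1/2}$, as one sees by prescribing the trace of a stream function. It sends $e_1$ to $-f'$. It therefore induces a quotient inner product on $\mathcal X=\hat H^{1/2}/\mathbb Rf'$, equivalent to the usual one.

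Let $h$ be smooth with mean zero, and put $F=f+\epsilon h$. The velocity $v_F$ satisfies
$$\int2\mu_FDv_F:D\varphi=-\int_{\mathbb S}E(F)\,\mathcal N_F\varphi\qquad(\varphi\in\mathcal V).$$
Here $E(F)/\epsilon\to Lh$. As in Lemma 3, $\|v_F\|_{L^2(\Sigma)}$ is controlled by $\|\nabla v_F\|_2$. Testing with $v_F$ shows that $v_F/\epsilon$ is bounded in energy and in $H^1_{\rm loc}$. Any weak limit $\dot v$ satisfies
$$\mathcal N_f\dot v=Ah,\qquad\int2\mu D\dot v:D\varphi=-\int_{\mathbb S}Lh\;\mathcal N_f\varphi.$$
In particular $\dot v$ is orthogonal to $\ker\mathcal N_f$. By the definition of the quotient inner product, and by density,
$$(Ah,k)_{\mathcal X}=-B(h,k)\qquad(h\in\hat H^\gamma,\ k\in\hat H^1).$$

The form $B$ on $\hat H^1/\mathbb Rf'$ is closed and bounded below in $\mathcal X$, and its domain embeds compactly. So $-B$ defines a self-adjoint operator $\mathcal A$ on $\mathcal X$ with compact resolvent. By the index count, $\mathcal A$ has trivial kernel and exactly $2n-1$ positive eigenvalues.

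The operator induced by $A$ on the dense subspace $\hat H^{\gamma-1}/\mathbb Rf'$ is a restriction of $\mathcal A$. It has compact resolvent by (B1). The two resolvents agree on that subspace, and hence so do the Riesz projections. These projections have finite rank, so their ranges coincide. The two operators therefore have the same eigenvalues with the same algebraic multiplicities. Restoring the direction $f'$ adds the simple eigenvalue $0$.

The part of the spectrum of $A$ in the open right half-plane is thus nonempty and bounded away from the imaginary axis. Together with (B1), this is the hypothesis of the principle of linearized instability [13, Theorem 9.1.3]. Hence $f$ is unstable in $\hat H^\gamma$. ∎
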